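\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{{\bf C}}
\def\D{{\bf D}}
\def\ve{\varepsilon}
\def\vs{\varsigma}

\begin{document}

\title[Delay stabilizes bistable feedback loops]{Delay stabilizes bistable feedback loops:\\ exit time asymptotics as a function of the delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10, 34K50, 92C42}
\keywords{Stochastic delay differential equation, exit time, quasipotential, bistability, gene network, nucleation}

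\begin{abstract}
Simulations indicate that delay makes bistable gene networks more resistant to noise. We prove this, in the small noise limit, for positive feedback loops with any number of stages, driven either by Brownian noise or by the births and deaths of molecules. The time needed to leave the basin of either stable state has logarithmic order $V(\tau)/\ve$, and $V(\tau)$ is a strictly increasing function of the delay $\tau$ on all of $[0,\infty)$. We also determine how far this stabilization goes. As $\tau\to\infty$, the exponent is either bounded or asymptotically linear. The alternative is decided by two deterministic fronts and does not depend on the noise. At most one of the two states has an unbounded exponent. The proof of monotonicity deletes time intervals from an arbitrary transition path in a way that shortens the delay and does not increase the action.
\end{abstract}

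\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A positive feedback loop with two stable states is the simplest device that stores a bit. Such loops serve as switches in gene regulation \cite{AS,GCC} and in optics \cite{GMZY1}. A signal takes time to travel around the loop, and noise eventually flips the bit. This paper determines how the first effect influences the second.

We study the stochastic delay differential equation (SDDE)
\begin{equation}\label{sdde}
dX^i(t)=b_i(X^i(t),X^{i-1}(t))\,dt+\sqrt\ve\,\sigma_i(X^i(t))\,dW^i(t),\quad 1\le i\le d,\qquad X^0(t)=X^d(t-\tau).
\end{equation}
Each stage is activated by the previous one, and the last stage feeds the first after a delay $\tau\ge0$. We treat in parallel the delayed birth--death process of gene regulation, in which $1/\ve$ is the system size. Both models are perturbations of the delay differential equation (DDE)
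\begin{equation}\label{dde}
\dot x^i(t)=b_i(x^i(t),x^{i-1}(t)),\quad 1\le i\le d,\qquad x^0(t)=x^d(t-\tau),
\end{equation}
which we assume has two stable equilibria $e_-<e_+$.

For a general small noise SDDE, Lipshutz \cite{L} proved exponential upper and lower bounds on the time of exit from a bounded domain that is uniformly attracted to a stable orbit. The exponents are the values of variational problems on path space. A nonlinear delay equation has no potential that would solve these problems, so the bounds do not tell us whether delay helps or harms a switch. Gupta, L\'opez, Ott, Josi\'c and Bennett \cite{G13} found in simulations that it helps: the residence times of a self-activating gene and of the toggle switch grow with the transcriptional delay. In \cite{G14}, the effect of delay on metastability is described as a major theoretical challenge.

Let $V_+(\tau)$ be the least action of a transition from $e_-$ to $e_+$, and $V_-(\tau)$ that of the opposite transition. We prove the following for both models.
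\begin{enumerate}
\item The exit time from the whole basin of $e_\mp$, and the time to complete a switch, both have exponent exactly $V_\pm(\tau)$ (Theorem \ref{thm:exit}).
\item The functions $V_+$ and $V_-$ are strictly increasing on $[0,\infty)$ (Theorem \ref{thm:mono}). Thus any increase of the delay multiplies both mean residence times by factors exponential in $1/\ve$.
\item On each pass through the stages, a rising front is retarded by a time $r_+$ and a falling front by a time $r_-$. If $r_+\le r_-$, then $V_+$ is bounded. If $r_+>r_-$, then $V_+(\tau)/\tau$ has a positive limit. The mirror statement holds for $V_-$ (Theorem \ref{thm:long}).
\end{enumerate}
So delay always stabilizes both states, but it can never make both exponents large. We assume nothing about the optimal paths or about the dynamics on the boundary of the basins, which may contain periodic orbits \cite{KWW}.

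If optimal paths were increasing in time, monotonicity in (2) would be easy, since a shorter delay would give the first stage a larger input. For long delays, however, the cheap transitions that we construct are trains of pulses, and we need an argument for arbitrary paths. Wind the time axis around a cylinder of circumference $\tau$, so that each stage lies next to its input. We remove from the cylinder a ribbon of width $\delta$ and glue the edges together. The ribbon can be routed so that the glued path jumps only downward and every stage receives at least its former input. Neither change makes an upward transition more expensive, and the new path has delay $\tau-\delta$.

For (3), note that a wide pulse gains $r_--r_+$ in width on each pass. If this gain is nonnegative, one pulse can be created and widened indefinitely at a finite cost. If it is negative, the old state sustains itself along every line of the cylinder, and the noise must break all these lines. The cost of doing so is proportional to the circumference.

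\subsection{Prior and related work}

The theory without delay is presented in \cite{FW,DZ}. Large deviations for SDDEs were developed in \cite{LOO,MZ,L}, and \cite{AGO} computes optimal paths for a linearized toggle switch. Zero noise limits of cooperative systems without delay are studied in \cite{JSW}. These works do not give a general comparison of exponents at different delays.

That comparison has been approached by simulation and formal asymptotics. The explanation in \cite{G13} rests on a reduced model with three states; see \cite{TP} for an earlier reduced model and \cite{DD} for a recent extension to distributed delay. Approximations of switching rates, in particular for short delay, appear in \cite{GLL,SBCD}. In other systems, such as a trap with a delayed restoring force, delay accelerates escape \cite{PKPS}. We know of no earlier proof of (2) or (3), even for $d=1$.

Several ingredients come from elsewhere. The cylinder picture is the space--time representation of delay equations \cite{GP}. Fronts and nucleation in bistable systems with long delay were studied in \cite{GMZY1,GMZY2}, and the scalar front equation in \cite{GMP}. The existence of fronts belongs to the theory of monotone bistable recursions \cite{FZ}. We include a short proof for our setting, using an integration argument in the spirit of \cite{DK}. Our subsolutions follow Fife and McLeod \cite{FM}. That a balanced front can be moved slowly at small cost is familiar from the Allen--Cahn equation \cite{KORV}. The ribbon removal resembles seam carving in image processing \cite{AvS}.

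\subsection{Outline}

Section \ref{s:model} defines the models and Section \ref{s:main} states the results. Section \ref{s:rate} develops a one-sided form of the rate function. Monotonicity is proved in Section \ref{s:mono}, the long delay alternative in Section \ref{s:long}, and the exit time asymptotics in Section \ref{s:exit}.

\subsection{Notation}

Superscripts denote components. Vectors and functions are ordered componentwise and pointwise, and $<$ means strict inequality in every component. A vector also stands for the corresponding constant function, and a scalar added to a vector is added to each component. We write $\|\cdot\|$ for the supremum norm and $u_+=\max(u,0)$. The segment of a path is $x_t(s)=x(t+s)$, $s\in[-\tau,0]$. Unless another input is specified, $x^0=x^d(\cdot-\tau)$. The positive constants $C$ and $c$ may change from line to line.

\section{Feedback loops with delay}\label{s:model}

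The following assumption is in force throughout.

\begin{ass}\label{ass}
Each $b_i(x,y)$ is $C^1$ on $\R^2$ with bounded derivatives, $b_i(0,\cdot)$ is bounded, and
$$\partial_xb_i\le-\lambda<0,\qquad \partial_yb_i\ge0.$$
Let $k_i(y)$ be the zero of $b_i(\cdot,y)$ and let $k=k_d\circ\dots\circ k_1$. The map $k$ has exactly three fixed points, with $k'<1$ at the outer two and $k'>1$ at the middle one. They are the last components of the equilibria $e_-<e_\circ<e_+$ of \eqref{dde}. Finally, $\partial_yb_i>0$ on $[e_-^i,e_+^i]\times[e_-^{i-1},e_+^{i-1}]$.
\end{ass}

We write $B=\{x\in\R^d:e_-\le x\le e_+\}$.

\begin{remark}
A loop with an even number of repressive links takes this form after some coordinates are reflected. If every link has its own delay, translating the coordinates in time reduces the equations, and the action below, to the case of a single delay equal to their sum.
\end{remark}

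\subsection{Small noise stochastic models}

\begin{definition}\label{def:models}
The \emph{diffusion model} is \eqref{sdde}, where each $\sigma_i$ is $C^1$, and $\sigma_i$, $1/\sigma_i$ and $\sigma_i'$ are bounded. For this model put $S_i=\R$.

In the \emph{birth--death model} we are given signs $\vs_i=\pm1$, constants $\mu_i>0$ and functions $f_i:\R\to(0,\infty)$, and the drift is $b_i(x,y)=\vs_if_i(y)-\mu_ix$. Put $S_i=\vs_i[0,\infty)$. The coordinate $X^i$ takes values in $S_i\cap\ve\Z$. It jumps by $\vs_i\ve$ at rate $f_i(X^{i-1}(t-))/\ve$ and by $-\vs_i\ve$ at rate $\mu_i|X^i(t-)|/\ve$.
\end{definition}

In the second model $|X^i|/\ve$ is a number of molecules, and the signs record the reflections just mentioned. Let $S=\prod_iS_i$ and $\C=C([-\tau,0],S)$. The box $B$ lies in the interior of $S$. For $\phi\in\C$, let $X^{\ve,\phi}$ be the process with initial segment $\phi$. In the birth--death model $\phi$ is first rounded to the lattice, in either direction. In both models the segment process is Markov.

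\begin{prop}\label{prop:comp}
Two copies of either model with ordered initial segments can be coupled so that they stay ordered. Moreover, there are $C_0,T_0$ such that $E\|X_T\|\le\frac12\|X_0\|+C_0$ for all deterministic initial segments, all $T\ge T_0$ and all $\ve\le1$.
\end{prop}

\begin{proof}
For the diffusion, apply It\^o's formula to $(X^i-\tilde X^i)_+^2$ and use Gronwall's inequality; compare \cite{CS}. For the jump process, let the two $i$th coordinates jump together as often as possible while they are equal, and independently otherwise. This preserves order because $\vs_if_i$ is nondecreasing. In both models $\frac d{dt}E|X^i|^2\le-\lambda E|X^i|^2+C$. Doob's inequality on $[T-\tau,T]$ then gives the last claim.
\end{proof}

\subsection{Deterministic delay differential equation}

Solutions of \eqref{dde} are bounded in forward time and obey the comparison principle. Let $\D_-$ be the set of bounded measurable initial segments whose solutions converge to $e_-$.

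\begin{lemma}\label{lem:det}
\begin{itemize}
\item[(a)] A bounded solution $z$ of \eqref{dde} on $\R$ or on $(-\infty,0]$ takes values in $B$. Either $z\equiv e_-$, or $\sup z^i\ge e_\circ^i$ for every $i$.
\item[(b)] A solution with $x_0\ge a$ for a vector $a>e_\circ$ converges to $e_+$. A solution with $x_0\le a$ for a vector $a<e_\circ$ converges to $e_-$. Hence $\D_-$ is open, and $\phi\le\psi\in\D_-$ implies $\phi\in\D_-$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sup z^i\le k_i(\sup z^{i-1})$ and $\inf z^i\ge k_i(\inf z^{i-1})$. Thus $\sup z^d\le k(\sup z^d)$ and $\inf z^d\ge k(\inf z^d)$. The function $k(u)-u$ has signs $+,-,+,-$ on the four intervals determined by its zeros, and $k_i$ is strictly increasing on $[e_-^{i-1},e_+^{i-1}]$. This gives (a).

For (b), take $u^d=u^0$ slightly larger than $e_\circ^d$ and put $u^i=k_i(u^{i-1})$ for $1\le i<d$. Then $u$ is a constant subsolution with $e_\circ<u\le a$, so $x\ge u$. Every limit of translates $x(t_n+\cdot)$, $t_n\to\infty$, is a bounded solution above $u$. By the mirror image of (a), it equals $e_+$. The second case is symmetric.
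\end{proof}

\begin{definition}
A \emph{rising front with lag $r$} is a nondecreasing function $\Phi:\R\to\R^d$ with $\Phi(-\infty)=e_-$, $\Phi(\infty)=e_+$ and
$$\dot\Phi^i=b_i(\Phi^i,\Phi^{i-1}),\quad1\le i\le d,\qquad\Phi^0=\Phi^d(\cdot+r).$$
A \emph{falling front} solves the same equations and is nonincreasing from $e_+$ to $e_-$.
\end{definition}

A front is thus an input that the chain of stages reproduces $r$ time units later. It involves neither $\tau$ nor the noise.

\begin{prop}\label{prop:front}
There are a rising front $\Phi_+$ and a falling front $\Phi_-$. Their lags $r_+$ and $r_-$ are positive and unique. Both fronts approach their limits at least as fast as $Ce^{-c\sqrt{|t|}}$.
\end{prop}

The proof is in Section \ref{s:fronts}.

\begin{example}\label{ex:toggle}
The self-activating gene has $d=1$, $\vs_1=1$ and $f_1(y)=\alpha+\beta y_+^n/(1+y_+^n)$, with $\alpha,\beta>0$ and $n\ge2$. It satisfies Assumption \ref{ass} whenever $f_1(y)=\mu_1y$ has three simple roots.

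In the symmetric toggle switch, each of two proteins decays at rate $1$ and is produced at rate $\beta/(1+y^2)$, where $y$ is the concentration of the other. With $\vs_1=1$ and $\vs_2=-1$, and with the rates extended as constants to unphysical inputs, Assumption \ref{ass} holds for $\beta>2$. If $\Phi$ is a rising front with lag $r$, then $(-\Phi^2(\cdot+r),-\Phi^1)$ is a falling front with the same lag. So $r_+=r_-$. These are the two types of network simulated in \cite{G13}.
\end{example}

\begin{example}\label{ex:steep}
Let $d=1$, $b_1=f(y)-x$, $e_-=0$ and $e_+=1$. Suppose $f(\theta-\eta)\le\eta$ and $f(\theta+\eta)\ge1-\eta$, where $\theta\in(0,1)$ is fixed and $\eta$ is small. A rising front satisfies $\Phi(t)=\int_0^\infty e^{-s}f(\Phi(t+r_+-s))\,ds$. Evaluating this where $\Phi=\theta\pm\eta$ gives $1-e^{-r_+}=\theta+O(\eta)$. Similarly $e^{-r_-}=\theta+O(\eta)$. So $r_+<r_-$ for steep feedback with threshold $\theta<1/2$.
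\end{example}

\section{Main results}\label{s:main}

All statements apply to both models. The reflection $x\mapsto-x$ preserves our assumptions and exchanges the subscripts $+$ and $-$, so it suffices to prove each statement for one sign.

\subsection{The rate function}

For $x\in S_i$ define
$$H_i(x,y,p)=\begin{cases}p\,b_i(x,y)+\frac12\sigma_i(x)^2p^2&\text{(diffusion)},\\ f_i(y)(e^{\vs_ip}-1)+\mu_i|x|(e^{-\vs_ip}-1)&\text{(birth--death)},\end{cases}$$
and $L_i(x,y,v)=\sup_{p\in\R}\{pv-H_i(x,y,p)\}$. The \emph{action} of $x\in C([-\tau,T],S)$ is
$$I_T(x)=\sum_{i=1}^d\int_0^TL_i(x^i,x^{i-1},\dot x^i)\,dt$$
if $x$ is absolutely continuous on $[0,T]$. All other paths have infinite action. For paths on unbounded intervals we write $I(x)$ for the total action. We need only the following standard form of the large deviation bounds; see Section \ref{s:ldp}.

\begin{prop}\label{prop:ldp}
Let $\phi\in\C$ and $T>0$. For a measurable set $F$ of paths on $[-\tau,T]$ with uniform closure $\overline F$,
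$$\limsup_{\ve\to0}\ve\log P(X^{\ve,\phi}\in F)\le-\inf\{I_T(x):x\in\overline F,\ x_0=\phi\}.$$
If $x_0=\phi$ and $x$ takes values in the interior of $S$, then for every $\eta>0$,
$$\liminf_{\ve\to0}\ve\log P(\|X^{\ve,\phi}-x\|<\eta)\ge-I_T(x).$$
\end{prop}

Define the \emph{barriers}
$$V_\pm(\tau)=\inf\{I_T(x):T>0,\ x_0=e_\mp,\ x_T=e_\pm\}.$$

\subsection{Exit time asymptotics}

Fix a vector $a$ with $e_\circ<a<e_+$. The exit time from the basin and the switching time are
$$\rho^{\ve,\phi}=\inf\{t\ge0:X^{\ve,\phi}_t\notin\D_-\},\qquad\hat\rho^{\ve,\phi}=\inf\{t\ge0:X^{\ve,\phi}_t\ge a\}.$$
By Lemma \ref{lem:det}, $\rho^{\ve,\phi}\le\hat\rho^{\ve,\phi}$.

\begin{theorem}\label{thm:exit}
Let $\tau\ge0$ and $\phi\in\C\cap\D_-$. Then $0<V_+(\tau)<\infty$ and
$$\lim_{\ve\to0}\ve\log E[\rho^{\ve,\phi}]=\lim_{\ve\to0}\ve\log E[\hat\rho^{\ve,\phi}]=V_+(\tau).$$
Moreover, $\ve\log\rho^{\ve,\phi}$ and $\ve\log\hat\rho^{\ve,\phi}$ converge to $V_+(\tau)$ in probability.
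\end{theorem}

The basin is neither bounded nor uniformly attracted to $e_-$, so the exit theorem of \cite{L} does not apply to it.

\subsection{Dependence on the delay}

\begin{theorem}\label{thm:mono}
The functions $V_+$ and $V_-$ are strictly increasing on $[0,\infty)$.
\end{theorem}

Together, the two theorems establish the observation of \cite{G13} for fixed delays and large system size.

\begin{corollary}
Let $0\le\tau<\tau'$. There is $c>0$ such that, for all small $\ve$, the mean switching time from either stable state is at least $e^{c/\ve}$ times longer with delay $\tau'$ than with delay $\tau$.
\end{corollary}

\begin{theorem}\label{thm:long}
The limits $\gamma_\pm=\lim_{\tau\to\infty}V_\pm(\tau)/\tau$ exist and equal $\inf_{\tau>0}V_\pm(\tau)/\tau$. Furthermore:
\begin{itemize}
\item[(a)] if $r_+<r_-$, then $V_+$ is bounded and $\gamma_->0$;
\item[(b)] if $r_+=r_-$, then $V_+$ and $V_-$ are both bounded;
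\item[(c)] if $r_+>r_-$, then $V_-$ is bounded and $\gamma_+>0$.
\end{itemize}
In particular, $\min(V_+,V_-)$ increases to a finite limit as $\tau\to\infty$.
\end{theorem}

\begin{remark}
For the symmetric toggle switch, both barriers increase strictly and saturate. When $r_+\ne r_-$ and the delay is long, the drift alone decides which state lives longer. This is false without delay. For the diffusion with $d=1$,
$$V_\pm(0)=2\left|\int_{e_\mp}^{e_\circ}\frac{b_1(x,x)}{\sigma_1(x)^2}\,dx\right|,$$
and either barrier can be made the larger one by the choice of $\sigma_1$. By Example \ref{ex:steep}, delay can therefore reverse the order of the two lifetimes.
\end{remark}

\begin{remark}
Monotonicity can fail when there are two parallel feedback paths (Remark \ref{rmk:two}). We do not treat distributed delays, or diffusion coefficients that depend on the input $X^{i-1}$. Theorem \ref{thm:long} concerns the exponents, so $\ve\to0$ is taken before $\tau\to\infty$.
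\end{remark}

\section{Properties of the rate function}\label{s:rate}

\subsection{Basic properties}

The convex function $L_i(x,y,\cdot)$ vanishes only at $b_i(x,y)$. Define
$$L_i^+(x,y,v)=\sup_{p\ge0}\{pv-H_i(x,y,p)\}=\inf_{v'\ge v}L_i(x,y,v').$$
This equals $L_i$ when $v\ge b_i(x,y)$, and $0$ otherwise.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(a)] $L_i^+$ is nonincreasing in $y$.
\item[(b)] $|v-b_i(x,y)|\le C\eta(1+|x|)+L_i(x,y,v)/\eta$ for all $\eta\in(0,1]$.
\item[(c)] Let $(x,y)$ range over a compact subset of $(\operatorname{int}S_i)\times\R$. Then $L_i\le C|v-b_i|^2$, the function $L_i^+$ is $C^1$, and $|\nabla L_i^+|\le C(1+L_i^+)$. With $p=\partial_vL_i^+$, we have $\nabla_{x,y}L_i^+=-\nabla_{x,y}H_i(x,y,p)$, and $p>0$ exactly when $L_i^+>0$.
\item[(d)] For $x\in S_i$ and $y,y'$, all in a bounded set,
$$L_i(x,y',v)\le L_i(x,y,v)+C|y-y'|(1+L_i(x,y,v)),$$
and the same holds for $L_i^+$. In the birth--death model, $L_i(x+\vs_i\eta,y,v)\le L_i(x,y,v)+\mu_i\eta$ for $\eta\ge0$.
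\end{itemize}
\end{lemma}

\begin{proof}
For $p>0$, $\partial_yH_i$ is a positive multiple of $\partial_yb_i$. This gives (a). For (b), take $p=\pm\eta$ and use $H_i-pb_i\le Cp^2(1+|x|)$ for $|p|\le1$. For the diffusion, (c) and (d) follow from $L_i=(v-b_i)^2/2\sigma_i^2$.

For the jump process, put $h(u)=u\log u-u+1$. Convex duality gives
\begin{equation}\label{flux}
L_i(x,y,v)=\min\Big\{f_i(y)\,h\Big(\frac{j}{f_i(y)}\Big)+\mu_i|x|\,h\Big(\frac{j'}{\mu_i|x|}\Big):j,j'\ge0,\ \vs_i(j-j')=v\Big\}.
\end{equation}
At $x=0$ the second term is $0$ if $j'=0$ and is infinite otherwise. Keeping $j$ and $j'$ fixed proves (d), since $j\le C(1+L_i)$ at the minimum. In the setting of (c) we have $\partial_p^2H_i\ge c$, which gives the quadratic bound, the differentiability and the formula for the gradient. Finally $L_i^+\ge c\,h(e^p)$, so $|\nabla L_i^+|\le Ce^p\le C(1+L_i^+)$.
\end{proof}

Given a path, call $w^i=\dot x^i-b_i(x^i,x^{i-1})$ its \emph{forcing} and $\ell=\sum_iL_i(x^i,x^{i-1},\dot x^i)$ its \emph{running cost}. Lemma \ref{lem:L}(b), with a small fixed $\eta$, gives
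\begin{equation}\label{diss}
\tfrac d{dt}|x^i|\le-\tfrac\lambda2|x^i|+C(1+\ell).
\end{equation}

\begin{lemma}\label{lem:compact}
Paths with bounded initial segments and bounded actions are uniformly bounded, and are equicontinuous at positive times. Along locally uniformly convergent sequences of such paths, $\int\chi L_i$ and $\int\chi L_i^+$ are lower semicontinuous for every bounded weight $\chi\ge0$ of compact support. If a bounded path on a half-line has finite action, then any translates $x(t_n+\cdot)$ with $|t_n|\to\infty$ have a subsequence converging locally uniformly to a bounded solution of \eqref{dde} on $\R$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{diss}. Since $H_i$ is finite and continuous, $L_i$ is superlinear in $v$, uniformly on bounded sets. The velocities are therefore uniformly integrable, and converge weakly in $L^1_{\rm loc}$. Integrals of nonnegative lower semicontinuous integrands that are convex in the velocity are lower semicontinuous under this convergence \cite{Io}. In the last statement, the limit has zero action.
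\end{proof}

\subsection{The one-sided action}

Call a right-continuous $S$-valued path \emph{admissible} if, after its initial segment, it is locally absolutely continuous except for finitely many jumps, all downward. Its \emph{one-sided action} is
$$J(y)=\sum_{i=1}^d\int L_i^+(y^i,y^{i-1},\dot y^i)\,dt.$$
The jumps cost nothing. We write $J_\tau$ when the delay must be shown. For $\phi,\psi\in\C$ let
$$U(\phi,\psi)=\inf\{J(y):T\ge0,\ y\text{ admissible on }[-\tau,T],\ y_0\le\phi,\ y_T\ge\psi\},$$
where the integral is over $[0,T]$. Concatenating two such paths creates at most a downward jump and can only raise inputs. So $U$ satisfies the triangle inequality.

We shall also take maxima of paths. Suppose $y$ is the componentwise maximum of finitely many absolutely continuous paths $y_{(n)}$. For almost every $t$ there is $n$ such that $y^i$ and $y^i_{(n)}$ have the same value and the same derivative at $t$. Lemma \ref{lem:L}(a) gives
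\begin{equation}\label{max}
J(y)\le\sum_nJ(y_{(n)}).
\end{equation}
This remains true if $J(y_{(n)})$ is computed with any input $y_{(n)}^0\le y^0$.

If $z$ solves \eqref{dde} and takes values in $B$, then for small $\eta>0$,
\begin{equation}\label{push}
U(z_0-\eta,z_{\tau+1}+\eta)\le C(1+\tau)\eta^2.
\end{equation}
To see this, add to $z$ a function that rises linearly from $-\eta$ to $\eta$ on $[0,1]$ and is constant elsewhere, and apply Lemma \ref{lem:L}(c).

A \emph{transition path} is an admissible path on $\R$ that equals $e_-$ near $-\infty$ and $e_+$ near $\infty$.

\begin{lemma}\label{lem:one}
We have $V_+(\tau)=U(e_-,e_+)=\inf J(y)$, the infimum being over transition paths. The minimizing paths in the definition of $V_+$ can be chosen to have nonnegative forcing until their segment is at least $e_+$.
\end{lemma}

\begin{proof}
Clearly $U(e_-,e_+)\le\inf J\le V_+$. Let $y$ be admissible with $y_0\le e_-$ and $y_T\ge e_+$. Start from $x_0=e_-$ and reflect the DDE on the obstacle $y$:
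$$x^i(t)=\xi^i(t)+\sup_{0\le s\le t}(y^i(s)-\xi^i(s))_+,\qquad\xi^i(t)=e_-^i+\int_0^tb_i(x^i,x^{i-1})\,ds.$$
Picard iteration gives a solution $x\ge y$. It is absolutely continuous because $y$ has no upward jumps. Its forcing is nonnegative and vanishes where $x^i>y^i$. It stays in $S$, because $y$ does and the drift points inward at the boundary.

Almost everywhere on $\{x^i=y^i\}$ we have $\dot x^i=\dot y^i$, and hence
$$L_i(x^i,x^{i-1},\dot x^i)=L_i^+(y^i,x^{i-1},\dot y^i)\le L_i^+(y^i,y^{i-1},\dot y^i).$$
Thus $I_T(x)\le J(y)$. After time $T$ follow \eqref{dde}. This solution converges to $e_+$, so by Lemma \ref{lem:L}(c) it can be joined to $e_+$ at arbitrarily small cost.
\end{proof}

\subsection{Leaving the boundary of the basin}

The next lemma replaces any knowledge of the dynamics on the boundary. A solution can be shifted in time at almost no cost if this is done slowly, and the maximum of enough shifted copies is almost above $e_\circ$.

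\begin{lemma}\label{lem:escape}
If a path $x$ on $[-\tau,\infty)$ does not converge to $e_-$, then $U(x_0,e_+)\le I(x)$.
\end{lemma}

\begin{proof}
Assume $I(x)<\infty$. By Lemma \ref{lem:compact}, some translates $x(t_n+\cdot)$, $t_n\to\infty$, converge to a bounded solution $z\not\equiv e_-$. By \eqref{push}, $U(x_0,z_t)\le I(x)$ for every $t\in\R$.

Fix a small $\eta>0$. By Lemma \ref{lem:det}(a), each $z^i$ exceeds $e_\circ^i-\eta$ on some interval. So there is a finite set $\Sigma\subset\R$ such that
$$\max_{s\in\Sigma}z(t+s)\ge e_\circ-\eta,\qquad t\in[-\tau,0].$$
Let $\chi$ rise linearly from $0$ to $1$ on $[-\tau-R,-\tau]$ and be constant on either side. Each path $t\mapsto z(t+s\chi(t))$, $s\in\Sigma$, lies in $B$ and agrees with $z$ up to time $-\tau-R$. Its forcing is $O(1/R)$ as $R\to\infty$, so its action up to time $0$ is $O(1/R)$. By \eqref{max},
$$U(z_{-\tau-R},e_\circ-\eta)=O(1/R).$$
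Lemma \ref{lem:det}(b) and \eqref{push} give $U(e_\circ+\eta,e_+)=0$, and then $U(e_\circ-\eta,e_+)=O(\eta^2)$. Apply the triangle inequality, let $R\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Monotonicity in the delay}\label{s:mono}

\subsection{Shortening the delay}

Extend the components of a path to all indices $n\in\Z$ by
\begin{equation}\label{unroll}
x^{n+d}(t)=x^n(t+\tau),
\end{equation}
and extend $H_n$ periodically in $n$. This agrees with our definition of $x^0$, and $x^{n-1}$ is always the input of $x^n$. For $\delta>0$ and $1\le i\le d$ put
$$\ell_i^+=L_i^+(x^i,x^{i-1},\dot x^i),\qquad g_i=\big(\ell_i^+-L_i^+(x^i,x^{i-1}(\cdot+\delta),\dot x^i)\big)_+.$$

\begin{lemma}\label{lem:cut}
Let $0<\delta\le\tau$ and let $x$ be a continuous transition path with $J_\tau(x)<\infty$. There is a transition path $y$ such that, for all $A<A'$,
\begin{equation}\label{gain}
J_\tau(x)-J_{\tau-\delta}(y)\ge\min_{1\le i\le d}\min\Big\{\inf_{A-\tau\le t\le A'}\int_t^{t+\delta}\ell_i^+,\ \int_A^{A'}g_i\Big\}\ge0.
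\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choosing the ribbon.} We construct a nondecreasing sequence $(s_n)_{n\in\Z}$, tending to $\pm\infty$ as $n\to\pm\infty$, such that
\begin{equation}\label{seam}
x^n(s_n+\delta)\le x^n(s_n),\qquad x^n(t+\delta)\ge x^n(t)\quad\text{for }s_n<t<s_{n+1}.
\end{equation}
Choose $T$ with $x=e_+$ on $[T,\infty)$, and put $s_n=T+n$ for $n\ge1$. Choose $n_0<0$ such that $x^n$ is constant on $(-\infty,T+1+\delta]$ for all $n\le n_0$. For $n=0,-1,\dots,n_0+1$ in turn, put
$$s_n=\max\{t\le s_{n+1}:x^n(t+\delta)\le x^n(t)\}.$$
This set is closed, and it is nonempty because $x^n$ is constant near $-\infty$. For $n\le n_0$ put $s_n=s_{n+1}-1$. Then \eqref{seam} holds for every $n$.

\emph{Step 2: deleting it.} For $n,j\in\Z$ let $c_j^n=s_{n+jd}+j\tau$. Since $(s_n)$ is nondecreasing and $\delta\le\tau$,
\begin{equation}\label{inter}
c^n_{j-1}+\delta\le c_j^{n-1}\le c_j^n,\qquad c_j^{n-d}=c_{j-1}^n+\tau.
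\end{equation}
By \eqref{unroll} and \eqref{seam},
\begin{equation}\label{seam2}
x^n(c_j^n+\delta)\le x^n(c_j^n),\qquad x^{n-1}(t+\delta)\ge x^{n-1}(t)\quad\text{for }c_j^{n-1}<t<c_j^n.
\end{equation}
Delete the intervals $[c_j^n,c_j^n+\delta)$ from the time axis of $x^n$. That is, define
$$y^n(t-j\delta)=x^n(t)\qquad\text{for }t\in K_j^n:=[c_{j-1}^n+\delta,c_j^n).$$
The intervals $K_j^n-j\delta$, some of which may be empty, are consecutive and cover $\R$. By the first inequality in \eqref{seam2}, all jumps of $y^n$ are downward. Hence $y=(y^1,\dots,y^d)$ is a transition path. For $t\in K_j^0=K_{j-1}^d+\tau$,
$$y^0(t-j\delta)=x^d(t-\tau)=y^d\big(t-j\delta-(\tau-\delta)\big).$$
So $y^0$ is exactly the input that corresponds to the delay $\tau-\delta$.

\emph{Step 3: comparing inputs.} Let $1\le i\le d$ and $t\in K_j^i$. If $t<c_j^{i-1}$, then \eqref{inter} gives $t\in K_j^{i-1}$, so
$$y^{i-1}(t-j\delta)=x^{i-1}(t).$$
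If $t>c_j^{i-1}$, then \eqref{inter} gives $t+\delta\in K_{j+1}^{i-1}$, so by \eqref{seam2},
$$y^{i-1}(t-j\delta)=x^{i-1}(t+\delta)\ge x^{i-1}(t).$$
Using Lemma \ref{lem:L}(a), we obtain
\begin{equation}\label{exact}
J_\tau(x)-J_{\tau-\delta}(y)=\sum_{i=1}^d\sum_{j\in\Z}\Big(\int_{c_j^i}^{c_j^i+\delta}\ell_i^++\int_{c_j^{i-1}}^{c_j^i}g_i\Big).
\end{equation}
The intervals $[c_j^{i-1},c_j^i]$, $1\le i\le d$, and $[c_j^d,c_{j+1}^0]$ tile $\R$, and the latter have length $\tau$. So either some $c_j^i$ with $1\le i\le d$ lies in $[A-\tau,A']$, or $[A,A']$ is contained in one interval $[c_j^{i-1},c_j^i]$. In both cases \eqref{exact} implies \eqref{gain}.
\end{proof}

Lemmas \ref{lem:one} and \ref{lem:cut} already show that $V_+$ is nondecreasing.

\subsection{Strict inequality}

To keep the gain in \eqref{gain} away from zero, we show that an optimal departure from $e_-$ uses the noise of every stage at all early times.

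\begin{lemma}\label{lem:local}
Let $\tau\ge0$. There are a path $z:(-\infty,0]\to B$ with $I(z)\le V_+(\tau)$ and a time $t_0<0$ with the following properties.
\begin{itemize}
\item[(a)] $z(t)\to e_-$ as $t\to-\infty$.
\item[(b)] For each compact $K\subset(-\infty,0)$ there are continuous transition paths that equal $z$ on $K$ and whose one-sided actions tend to $V_+(\tau)$.
\item[(c)] $L_i^+(z^i,z^{i-1},\dot z^i)>0$ for every $i$ and almost every $t<t_0$.
\end{itemize}
In particular $V_+(\tau)>0$.
\end{lemma}

\begin{proof}
Linear interpolation shows that $V_+(\tau)<\infty$. Take a minimizing sequence $x_{(n)}$ as in Lemma \ref{lem:one}, extended by constants. Fix $\eta>0$ with $e_-+\eta<e_\circ$, and translate each path so that $0$ is the first time at which its distance from $e_-$ is $\eta$. Before that time its forcing is nonnegative, so it lies between $e_-$ and $e_-+\eta$.

By Lemma \ref{lem:compact}, a subsequence converges locally uniformly on $(-\infty,0]$. The limit $z$ has nonnegative forcing, $I(z)\le V_+(\tau)$ and $z(0)\ne e_-$. Part (a) follows from Lemmas \ref{lem:compact} and \ref{lem:det}(a).

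For (b), take a smooth $\chi:\R\to[0,1]$ that equals $1$ on $K$ and has compact support in $(-\infty,0)$. Put $\tilde x_{(n)}=x_{(n)}+\chi(z-x_{(n)})$. Its velocity differs from $(1-\chi)\dot x_{(n)}+\chi\dot z$ by a term that tends to $0$ uniformly. Convexity in the velocity and Lemma \ref{lem:L}(c),(d) give
$$J(\tilde x_{(n)})\le J(x_{(n)})+\sum_i\int\chi\,\Big(L_i^+(z^i,z^{i-1},\dot z^i)-L_i^+(x_{(n)}^i,x_{(n)}^{i-1},\dot x_{(n)}^i)\Big)dt+o(1).$$
By lower semicontinuity, $\limsup J(\tilde x_{(n)})\le V_+(\tau)$. With Lemma \ref{lem:one} this proves (b).

For (c), put $p^i=\partial_vL_i^+(z^i,z^{i-1},\dot z^i)\ge0$, and extend the indices as in \eqref{unroll}. Let $\xi\ge0$ be smooth with compact support in $(-\infty,0)$. Take $K$ large in (b) and add $h\xi$, $h>0$, to the $i$th component of those paths. This raises the input of stage $i+1$, which cannot increase the cost of that stage. We discard this saving at times $t\ge-\tau-1$. What remains of the change in $J$ depends only on $z$, $\xi$ and $h$, and it is nonnegative by (b) and Lemma \ref{lem:one}. Differentiating at $h=0$, as Lemma \ref{lem:L}(c) permits, gives
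\begin{equation}\label{adj}
\dot p^i\le-\partial_xH_i(z^i,z^{i-1},p^i)-1_{\{t<-\tau-1\}}\,\partial_yH_{i+1}(z^{i+1},z^i,p^{i+1})
\end{equation}
in the sense of distributions on $(-\infty,0)$.

The right side is locally integrable. So $p^i$ is the sum of an absolutely continuous function and a nonincreasing one, and is locally bounded. Since $\partial_xH_i$ vanishes at $p=0$, it follows that $\dot p^i\le Cp^i$ on each compact interval. Therefore, unless $p^i=0$ almost everywhere, $p^i$ is positive on a left half-line.

If $p^{i+1}$ is positive on a left half-line, then so is $\partial_yH_{i+1}$, and \eqref{adj} rules out $p^i=0$. Going around the loop, either (c) holds or all the $p^i$ vanish. In the second case $z$ solves \eqref{dde}, so $z\equiv e_-$ by Lemma \ref{lem:det}(a). This contradicts $z(0)\ne e_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $0<\delta\le\tau$ and take $z$ from Lemma \ref{lem:local}. For each $i$ there are arbitrarily negative times with $z^i(t+\delta)>z^i(t)$. Otherwise (a) and $z\ge e_-$ would give $z^i=e_-^i$ on a left half-line. There $\dot z^i=0\le b_i(z^i,z^{i-1})$, contrary to (c).

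Choose $A<A'<t_0-\tau$ so that $(A,A')$ contains such a time for each of $z^0,\dots,z^{d-1}$. Along $z$ we have $\partial_yL_i^+<0$ wherever $L_i^+>0$. Hence, by (c), the lower bound in \eqref{gain}, evaluated for $z$, is a positive number $\Delta$. It depends only on the restriction of $z$ to $K=[A-2\tau,A'+\tau]$. Applying Lemma \ref{lem:cut} to the paths in (b) gives
\[V_+(\tau-\delta)\le V_+(\tau)-\Delta.\qedhere\]
\end{proof}

\section{Long delays}\label{s:long}

Constants in this section do not depend on $\tau$. To shorten formulas, we measure the last coordinate on an affine scale for which $e_-^d=0$, $e_\circ^d=\theta$ and $e_+^d=1$.

\subsection{Fronts}\label{s:fronts}

For a bounded measurable $y:\R\to\R$, let $Q_i[y]$ be the unique bounded solution of $\dot x=b_i(x,y)$ on $\R$, and let $Q=Q_d\circ\dots\circ Q_1$. The map $Q$ preserves order, commutes with translations, and acts as $k$ on constants. The value $Q[y](t)$ depends only on $y|_{(-\infty,t]}$. There is $M$ such that every $Q_i[y]$ is bounded by $M$ and is $M$-Lipschitz. Also
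\begin{equation}\label{stage}
|Q_i[y](t)-Q_i[\tilde y](t)|\le C\int_0^\infty e^{-\lambda s}|y-\tilde y|(t-s)\,ds.
\end{equation}

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[(a)] If $y\ge u$ on $[t-A,t]$ for a constant $u$, then $Q[y](t)\ge k(u)-Ce^{-\lambda A/2}$.
\item[(b)] There is a kernel $0\le K(s)\le Ce^{-\lambda s/2}$, depending on $y,\tilde y,t$, with
$$Q[y](t)-Q[\tilde y](t)=\int_0^\infty K(s)(y-\tilde y)(t-s)\,ds.$$
It is positive on $(0,\infty)$ if $y$ and $\tilde y$ take values in $[0,1]$. If, along a sequence, $y(t+\cdot)$ and $\tilde y(t+\cdot)$ converge locally uniformly to $u\in\{0,\theta,1\}$, then $K$ converges locally uniformly to a continuous positive kernel $K_u$ with integral $k'(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the first stage satisfies $Q_1[y](s)\ge k_1(u)-2Me^{-\lambda(s-t+A)}$ on $[t-A,t]$. Pass this bound through the other stages with \eqref{stage}.

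For (b), the differences $\Delta^i$ of the successive outputs satisfy $\dot\Delta^i=-\alpha_i(t)\Delta^i+\beta_i(t)\Delta^{i-1}$. Here $\alpha_i\ge\lambda$ and $\beta_i\in[0,C]$ are averages of $-\partial_xb_i$ and $\partial_yb_i$ along line segments. Variation of constants gives $K$, its bound and its positivity. In the last statement, the coefficients converge locally uniformly to their values at an equilibrium, where $\prod_i\beta_i/\alpha_i=k'(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:front}]
By symmetry we consider rising fronts. These correspond, through $F=\Phi^d$, to nondecreasing solutions of
\begin{equation}\label{front}
F(t)=Q[F](t+r)
\end{equation}
with limits $0$ and $1$. For any nondecreasing $F$ we have $Q[F]\le k(F)$. Hence, if \eqref{front} holds at a point where $0<F<\theta$, then $r>0$.

\emph{A truncated problem.} Fix $0<u<\theta<u'<1$ and $R>0$. Consider the nondecreasing $M$-Lipschitz functions $F:[-R,R]\to[0,1]$ with $F(0)=u$, extended by $0$ on the left and by $1$ on the right. They form a compact convex set. By Lemma \ref{lem:Q}(b), $Q[F]$ is strictly increasing where it is positive. So $Q[F](r)=u$ for a unique $r$, which depends continuously on $F$. Schauder's theorem gives $F_R$ and $r_R>0$ that satisfy \eqref{front} on $[-R,R]$.

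Choose $A$ with $k(u')-Ce^{-\lambda A/2}\ge u'$, and let $t_R=\inf\{t:F_R(t)\ge u'\}\in(0,R]$. If $r_R>A$, then Lemma \ref{lem:Q}(a) gives $F_R\ge u'$ slightly to the left of $t_R$, which is impossible. So $r_R\le A$. Along a sequence $R\to\infty$ we obtain a nondecreasing solution $F$ of \eqref{front} on $\R$ with $F(0)=u$ and $r>0$. Its limits are fixed points of $k$. Thus $F(-\infty)=0$, and we must exclude $F(\infty)=\theta$.

\emph{Exclusion of the middle state.} Suppose $F(\infty)=\theta$. Then $t_R\to\infty$, and a subsequence of $F_R(t_R+\cdot)$ converges pointwise to a nondecreasing $\tilde F\ge\theta$. On $(-\infty,0)$ it satisfies \eqref{front} and $\tilde F\le u'$, while $\tilde F\ge u'$ on $(0,\infty)$. Hence $\tilde F(-\infty)=\theta$.

The functions $v_1(t)=\tilde F(t)-\theta$ and $v_2(t)=\theta-F(-t)$ are nondecreasing and bounded. They are everywhere positive, by Lemma \ref{lem:Q}(b) and $r>0$. Since $k'(\theta)>1$, restricting $K_\theta$ to a large compact subset of $(0,\infty)$ gives $m>1$ and a bounded random variable $Z$ such that, near $-\infty$,
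$$v_1(t)\ge m\,Ev_1(t+r-Z),\qquad v_2(t)\ge m\,Ev_2(t-r+Z).$$
One of the two shifts has nonnegative mean. Call it $\xi$, and call the corresponding function $v$. The integrals of $v-Ev(\cdot+\xi)$ over intervals are uniformly bounded, and $(m-1)v\le m(v-Ev(\cdot+\xi))$ near $-\infty$. So $N(t)=\int_{-\infty}^tv$ is finite. It is positive, increasing and convex. Near $-\infty$, Jensen's inequality gives
$$N(t)\ge m\,EN(t+\xi)\ge mN(t),$$
a contradiction. This proves existence.

\emph{Tails.} Fix $m<1$ larger than $k'(0)$ and $k'(1)$. Near $-\infty$ we have $F(t)\le k(F(t+r))\le mF(t+r)$, so $F$ decays exponentially. By Lemma \ref{lem:Q}(a), there is $t_1$ such that
$$1-F(t+A)\le m(1-F(t))+Ce^{-\lambda A/2},\qquad t\ge t_1,\ A>0.$$
Iterating $n$ times with $A=n$ gives $1-F(t_1+n^2)\le Ce^{-cn}$. The other components inherit the required bounds through \eqref{stage}.

\emph{Uniqueness of the lag.} Every front profile $F$ is strictly increasing. Indeed, if $F(t+\zeta)=F(t)$ with $\zeta>0$, then Lemma \ref{lem:Q}(b) gives $F(\cdot+\zeta)=F$ on $(-\infty,t+r]$, and by iteration on $\R$, which is impossible.

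Given $\zeta>0$, for each small enough $\eta>0$ there is $c>0$ such that
\begin{equation}\label{sub}
Q[F-\eta](t+r+\zeta)\ge F(t)-\eta+c,\qquad t\in\R.
\end{equation}
To see this, write the left side as $F(t+\zeta)-\eta\int K$. Outside a fixed compact interval, $\int K\le m$ for all small $\eta$. On that interval, $F(t+\zeta)-F(t)$ has a positive minimum and $\int K\le C$.

If $\bar F$ is another profile, with lag $\bar r$, then $\bar F\ge F(\cdot-q)-\eta$ for some $q$. Applying $Q^n$ gives
$$\bar F(\cdot-n\bar r)\ge F(\cdot-q-n(r+\zeta))-\eta.$$
Letting $n\to\infty$ shows that $\bar r\le r+\zeta$. Let $\zeta\to0$ and exchange the two profiles.
\end{proof}

\subsection{A bounded barrier}

\begin{lemma}\label{lem:bounded}
If $r_+\le r_-$, then $V_+$ is bounded.
\end{lemma}

\begin{proof}
For $n\ge0$ put $q_n=nr_+-(n+n_0)^{1/3}$ and $q_n'=nr_-$, and define the pulse
$$y_{(n)}(t)=\Phi_+(t-q_n)+\Phi_-(t-q_n')-e_+.$$
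Its width $q_n'-q_n$ is at least $(n+n_0)^{1/3}$. Fix $n_0\ge1$ so large that all the pulses lie in one compact subset of the interior of $S$. Give $y_{(n)}$ the input $y_{(n)}^0=y_{(n-1)}^d$ for $n\ge1$, and give $y_{(0)}$ the input $e_-^d$. Let $w_{(n)}$ be the resulting forcing. The tail bounds show that $w_{(0)}\in L^2(\R)$.

For $n\ge1$,
$$y_{(n)}^0(t)=\Phi_+^0(t-q_n-\delta_n)+\Phi_-^0(t-q_n')-e_+^d,\qquad0\le\delta_n\le n^{-2/3}.$$
Since $\dot\Phi_+\in L^2$, dropping $\delta_n$ changes the forcing by $O(n^{-2/3})$ in $L^2$. After this change, the front equations bound the forcing by $C\max_{0\le i\le d}|\Phi_-^i(t-q_n')-e_+^i|$, and also by $C\max_{0\le i\le d}|\Phi_+^i(t-q_n)-e_+^i|$. Use the first bound to the left of $(q_n+q_n')/2$ and the second to the right. This gives
$$\int|w_{(n)}|^2\,dt\le Cn^{-4/3}+C\exp(-cn^{1/6}).$$
By Lemma \ref{lem:L}(c), the one-sided actions of the pulses have a finite sum $\Gamma$. Nothing so far depends on $\tau$.

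Let $y$ be the maximum of $e_-$ and the paths $y_{(n)}(\cdot-n\tau)$, $0\le n\le N$. Its input $y^d(\cdot-\tau)$ dominates each $y^0_{(n)}(\cdot-n\tau)$, so $J_\tau(y)\le\Gamma$ by \eqref{max}. Also $y\to e_-$ at $-\infty$. Given $\tau$ and $\eta>0$, some segment of $y$ is at least $e_+-\eta$ once $N$ is large. Thus $U(e_-+\eta,e_+-\eta)\le\Gamma$. Letting $\eta\to0$, \eqref{push} and Lemma \ref{lem:one} give $V_+(\tau)\le\Gamma$.
\end{proof}

\subsection{A linear barrier}

\begin{lemma}\label{lem:spread}
Suppose $r_+<r_-$ and fix $u\in(\theta,1)$. There are $\eta,\Lambda,D>0$ and an integer $N$ such that every bounded measurable $y$ with $y\ge u$ on $[0,\Lambda]$ satisfies $Q^N[y]\ge u+\eta$ on $[D,D+\Lambda]$.
\end{lemma}

\begin{proof}
Let $F_\pm=\Phi_\pm^d$ and fix $0<\zeta<(r_--r_+)/2$. Take $\eta<(1-u)/3$ so small that \eqref{sub} holds for $F_+$ and, by the same proof, $Q[F_--\eta](t+r_--\zeta)\ge F_-(t)-\eta+c$. Put
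$$\Pi(q,q')=\min\{F_+(\cdot-q),F_-(\cdot-q')\}-\eta.$$
Let $q'-q\to\infty$. To the left of the midpoint of $[q,q']$, this function is uniformly close to $F_+(\cdot-q)-\eta$. To the right of $q+(q'-q)/4$, it is uniformly close to $F_-(\cdot-q')-\eta$. By Lemma \ref{lem:Q}(b), there is $\Lambda_0$ such that
\begin{equation}\label{pulse}
Q[\Pi(q,q')]\ge\Pi(q+r_++\zeta,\ q'+r_--\zeta)+c/2\qquad\text{if }q'-q\ge\Lambda_0.
\end{equation}

Under iteration of $k$, the points $-M$ and $u$ tend to $0$ and $1$. Lemma \ref{lem:Q}(a) therefore gives $N_0$ and $A$, independent of $y$ and $\Lambda$, such that $Q^{N_0}[y]\ge-\eta/2$ everywhere and $Q^{N_0}[y]\ge1-\eta$ on $[A,\Lambda]$. Choose $R>0$ with $F_+(-R)\le\eta/2$ and $F_-(R)\le\eta/2$, and take $\Lambda=A+2R+\Lambda_0$. Then
$$Q^{N_0}[y]\ge\Pi(A+R,\Lambda-R).$$
Now iterate \eqref{pulse}. The width tends to infinity, so eventually the pulse exceeds $1-2\eta>u+\eta$ on an interval $[D,D+\Lambda]$ with $D>0$.
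\end{proof}

\begin{lemma}\label{lem:linear}
If $r_+<r_-$, then $V_-(\tau)\ge c\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $x$ be a path of finite action from $e_+$ to $e_-$, extended to $\R$ by constants. Let $\ell$ be its running cost and put
$$G(t)=\int_{-\infty}^te^{-\lambda(t-s)/2}\ell(s)\,ds.$$
Then $\int G=2I(x)/\lambda$, and $G(s)\le e^{\lambda(t-s)/2}G(t)$ for $s\le t$. By \eqref{diss}, $|x^i|\le C(1+G)$. So Lemma \ref{lem:L}(b) gives, for every $\alpha\in(0,1]$,
$$|x^i(t)-Q_i[x^{i-1}](t)|\le\int_{-\infty}^te^{-\lambda(t-s)}|w^i(s)|\,ds\le C\alpha+C_\alpha G(t).$$
By \eqref{stage}, each stage preserves the form of this error bound. Take $u,\eta,\Lambda,D,N$ from Lemma \ref{lem:spread}. After $Nd$ stages, and with $\alpha$ small enough, we get
$$|x^d(t+N\tau)-Q^N[x^d](t)|\le\frac\eta2+C\sum_{n=1}^NG(t+n\tau).$$

Put $\Theta=N\tau+D$ and $\bar G(t)=\sum_{n=1}^NG(t+D+\Lambda+n\tau)$. Call $t$ \emph{good} if $x^d\ge u$ on $[t,t+\Lambda]$. By Lemma \ref{lem:spread} and the last display, there is $c>0$ such that $t+\Theta$ is good whenever $t$ is good and $\bar G(t)\le c$.

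All sufficiently negative times are good, and no sufficiently positive time is good. Hence, for every $t\in[0,\Theta)$, there is $j\in\Z$ with $\bar G(t+j\Theta)>c$. Integrating over $t$ gives
\[cN\tau\le c\,\Theta\le\int_\R\bar G=\frac{2N}\lambda\,I(x).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}

By Lemmas \ref{lem:bounded} and \ref{lem:linear} and their mirror images, it remains to show that
\begin{equation}\label{subadd}
\limsup_{\tau\to\infty}V_+(\tau)/\tau\le V_+(\tau_0)/\tau_0\qquad\text{for every }\tau_0>0.
\end{equation}
Let $x$ be a continuous transition path with $x=e_-$ on $(-\infty,0]$ and $x=e_+$ on $[T,\infty)$. Replacing $x$ by $\max(x,e_-)$ does not increase $J_{\tau_0}(x)$, so assume $x\ge e_-$. For $\tau\ge T+\tau_0$, let $N=\lfloor\tau/\tau_0\rfloor$ and define
$$y(n\tau+t)=x(n\tau_0+t)\quad(-\tau\le t<0,\ n\le N),\qquad y=e_+\text{ on }[N\tau,\infty).$$
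Each block of length $\tau$ starts at $e_-$, and the last one ends at $e_+$. So $y$ is a transition path. In each block, the input of $y$ with delay $\tau$ equals the corresponding input of $x$ with delay $\tau_0$. The blocks with $n\le0$ cost nothing, and each of the others costs at most $J_{\tau_0}(x)$. After time $N\tau$ the input differs from $e_+^d$ for a time at most $T+\tau_0$. Hence
$$V_+(\tau)\le\frac\tau{\tau_0}J_{\tau_0}(x)+(T+\tau_0)L_1^+(e_+^1,e_-^d,0).$$
Divide by $\tau$, let $\tau\to\infty$, and minimize over $x$. This proves \eqref{subadd}. \qed

\begin{remark}\label{rmk:two}
The single loop structure is needed in Theorem \ref{thm:mono}. Consider
$$dX(t)=\big[2\tanh\big(\max\{X(t-\tau),X(t-\tau+h)\}\big)-X(t)\big]dt+\sqrt\ve\,dW(t).$$
For $h=0$, symmetry gives $r_+=r_-$, so $V_-$ is bounded in $\tau$. Now fix $h\in(0,r_+)$, and replace $Q$ by $Q_h[y]=Q[\max\{y,y(\cdot+h)\}]\ge Q[y]$. For a wide pulse, the maximum of $\Pi(q,q')$ and $\Pi(q-h,q'-h)$ is uniformly close to $\Pi(q-h,q')$. Inequality \eqref{pulse} does not use the order of the lags, and with $\zeta<h/2$ it shows that $Q_h$ widens pulses. The proofs of Lemmas \ref{lem:spread} and \ref{lem:linear} then apply, with the arguments of $G$ increased by $Nh$. They give $V_-\ge c\tau$ for $\tau\ge h$. So for large $\tau$, lengthening the shorter delay by $h$ lowers the barrier from order $\tau$ to order $1$.
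\end{remark}

\section{Exit time asymptotics}\label{s:exit}

\subsection{Large deviation bounds}\label{s:ldp}

\begin{proof}[Proof of Proposition \ref{prop:ldp}]
For the diffusion this is the sample path large deviation principle for SDDEs with Lipschitz coefficients and a fixed initial segment. See \cite[Sections 3.1--3.2]{L}, and \cite{FW} for $\tau=0$.

For the jump process, let $N_1,\dots,N_{2d}$ be the numbers of births and deaths, multiplied by $\ve$. The path $X$ is a linear function of $N$ and the initial segment. Let $q_j(t)$ denote the corresponding rates $f_i(X^{i-1}(t-))$ and $\mu_i(\vs_iX^i(t-))_+$. With respect to independent Poisson processes of rate $1/\ve$, scaled in the same way, the law of $N$ has density $e^{\Gamma/\ve}$, where
$$\Gamma=\sum_j\Big(\int_0^T\log q_j\,dN_j-\int_0^T(q_j-1)\,dt\Big).$$
The scaled Poisson processes satisfy the large deviation principle with good rate function $\sum_j\int h(\dot N_j)$, where $h(u)=u\log u-u+1$ \cite{SW}.

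Uniform convergence of the initial segment and of $N$ to continuous limits implies uniform convergence of $q_j$ and weak convergence of $dN_j$. So $\Gamma$ is continuous at continuous paths along which all rates are positive. Replacing $q_j$ by $q_j+\eta$ in the logarithm and letting $\eta\downarrow0$ shows that $\Gamma$ is upper semicontinuous at all continuous paths.

On $\{\sum_jN_j(T)\le R\}$, $\Gamma$ is bounded above. In our model, the complement has probability at most $e^{-c(R)/\ve}$, with $c(R)\to\infty$. This is because the birth rates are bounded, and the deaths cannot outnumber the initial molecules and the births together.

The two halves of Varadhan's lemma \cite[Lemmas 4.3.4 and 4.3.6]{DZ} now give the upper bound, and the lower bound at paths with positive rates, with rate function $\sum_j\int q_jh(\dot N_j/q_j)$. Minimizing over $N$ for a given path gives $I_T$, by \eqref{flux}.
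\end{proof}

In particular, $X^{\ve,\phi}$ converges in probability to the solution of \eqref{dde}, uniformly on bounded intervals. From now on $\tau$ is fixed, $V=V_+(\tau)$ and $\phi\in\C\cap\D_-$. We saw in Lemma \ref{lem:local} and its proof that $0<V<\infty$.

\subsection{Exit time upper bound}

\begin{lemma}\label{lem:up}
$\limsup_{\ve\to0}\ve\log E[\hat\rho^{\ve,\phi}]\le V$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and a path from $e_-$ to $e_+$ with action less than $V+\alpha$. In the birth--death model, add $\vs_i\eta$ to its $i$th component. For small $\eta>0$ the action stays below $V+\alpha$, by Lemma \ref{lem:L}(d). In both models, precede the path by a linear interpolation from the constant $e_--\eta$ and a rest of length $\tau$, at cost $O(\eta^2)$. For small $\eta$ we obtain a path in the interior of $S$, with action less than $V+2\alpha$, from $e_--\eta$ to a constant segment strictly above $a$.

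Take $C_0$ and $T_0$ from Proposition \ref{prop:comp}, with $C_0\ge\|e_-\|$, and let $R=2C_0+2$. The smallest $S$-valued segment of norm at most $R$ is constant and belongs to $\D_-$. At any sufficiently large fixed time, the process started there has its segment above $e_--\eta$ with probability tending to $1$. By comparison, the Markov property and Proposition \ref{prop:ldp}, there is $T\ge T_0$ such that, for small $\ve$,
$$P(X_T\ge a)\ge q:=e^{-(V+3\alpha)/\ve}\qquad\text{whenever }\|X_0\|\le R.$$

Let $\nu=\min\{n:X_{nT}\ge a\}$ and
$$Z_n=\|X_{nT}\|+(C_0+1)q^{-1}1_{\{\nu>n\}}.$$
On $\{\nu>n\}$, the conditional mean of $Z_{n+1}-Z_n$ is at most $-1$. This follows from Proposition \ref{prop:comp} if $\|X_{nT}\|>R$, and from that proposition and the bound on $P(X_T\ge a)$ otherwise. Hence $E[\hat\rho^{\ve,\phi}]\le TE\nu\le TZ_0$. Let $\ve\to0$ and then $\alpha\to0$.
\end{proof}

\subsection{Exit time lower bound}

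\begin{lemma}\label{lem:low}
For $0<\alpha<V/4$, we have $P(\rho^{\ve,\phi}\le e^{(V-4\alpha)/\ve})\to0$.
\end{lemma}

\begin{proof}
By \eqref{push}, choose $\psi=e_-+\eta<e_\circ$ with $\eta>0$ and $U(e_-,\psi)\le\alpha$. Then $U(\psi,e_+)\ge V-\alpha$. By Lemma \ref{lem:escape}, every path from $\psi$ with total action at most $V-2\alpha$ converges to $e_-$.

Say that a path on $[-\tau,T]$ \emph{returns} if $x_t\in\D_-$ for all $t\in[0,T]$ and $x_n<\psi$ for some integer $n\in[1,T]$. We claim that, for some $T$, every path from $\psi$ with $I_T\le V-2\alpha$ returns. The first condition holds because we may stop the path at time $t$ and continue by \eqref{dde}. If the second failed for every $T$, Lemma \ref{lem:compact} would give a path with total action at most $V-2\alpha$ that never satisfies $x_n<\psi$. Such a path does not converge to $e_-$. This proves the claim.

A continuous path that returns has a uniform neighborhood of paths that return. By Proposition \ref{prop:ldp}, for small $\ve$ the process started at $\psi$, rounded up if necessary, fails to return with probability at most $e^{(3\alpha-V)/\ve}$. By Lemma \ref{lem:det}(b), any path below a returning path also returns. So Proposition \ref{prop:comp} extends the bound to all initial segments below $\psi$.

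With probability tending to $1$, the segment of $X^{\ve,\phi}$ is below $\psi$ at a fixed time and has not yet left $\D_-$. Restart the process then, and again at each successive return. Returns are at least one time unit apart. Therefore, uniformly in $n$,
$$P(\rho^{\ve,\phi}<n)\le o(1)+ne^{(3\alpha-V)/\ve}.$$
Take $n=\lfloor e^{(V-4\alpha)/\ve}\rfloor+1$.
\end{proof}

Since $\rho^{\ve,\phi}\le\hat\rho^{\ve,\phi}$, Theorem \ref{thm:exit} follows from Lemmas \ref{lem:up} and \ref{lem:low} and Markov's inequality.

\end{document}
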